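\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The capillary Christoffel-Minkowski problem]
{A short solution of the capillary Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Mei-Wang-Weng
for the capillary Christoffel-Minkowski problem, for every contact angle
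$\theta\in(0,\frac\pi2]$ and for $C^2$ data. The principal radii are bounded
from above and from below by examining the maximum points of two explicit test
functions. No constant rank theorem, Alexandrov-Fenchel inequality or reduction
to the closed problem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Christoffel-Minkowski problem seeks a closed convex hypersurface in
$\R^{n+1}$ for which the $k$-th elementary symmetric function of the principal
radii is a given function $f$ of the normal. The case $k=n$ is the Minkowski
problem, see Cheng-Yau \cite{CY} and \cite[Chapter 8]{Sch}, and the case $k=1$
was settled by Firey \cite{Firey} and Berg \cite{Berg}. For $k<n$, ellipticity
does not force a solution to be convex. Guan-Ma \cite{GM} overcame this with a
constant rank theorem, valid when $f^{-1/k}$ is convex, and Sheng-Trudinger-Wang
\cite{STW} removed a homotopy assumption from their result. Bryan-Ivaki-Scheuer
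later found a flow approach \cite{BIS1} and a viscosity proof of the constant
rank theorem \cite{BIS2}. Very recently, Xi \cite{Xi} developed a variational
approach based on geometric measure theory.

\subsection{Motivation and set up}
Let $E$ be the last coordinate vector of $\R^{n+1}$ and let
$\theta\in(0,\frac\pi2]$. A compact embedded hypersurface
$\Sigma\subset\overline{\R^{n+1}_+}$ with boundary in $\p\R^{n+1}_+$ is
\emph{capillary} if its outward unit normal satisfies $\la\nu,E\ra=\cos\theta$
on $\p\Sigma$. It is \emph{strictly convex} if its principal curvatures are
positive and it encloses, together with $\p\R^{n+1}_+$, a convex body
$\widehat\Sigma$. Then $\nu$ is a diffeomorphism onto the cap
\[
\Ct=\{x\in\Sn : x_{n+1}\ge\cos\theta\},
\]
see \cite[Section 2]{MWWX}. (In \cite{MWW} the cap is translated by
$-\cos\theta\,E$, which affects neither its metric nor its first $n$
coordinates.) Let $\n$ and $I$ be the connection and the metric of $\Ct$, let
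$\mu$ be the outward unit conormal of $\p\Ct$, and put
\[
W[h]=\n^2h+hI,\qquad \ell=1-\cos\theta\,x_{n+1}.
\]
If $h(x)=\la\nu^{-1}(x),x\ra$ is the support function of $\Sigma$, the principal
radii are the eigenvalues of $W[h]$. After their work on the case $k=n$
\cite{MWW0}, Mei-Wang-Weng \cite{MWW} defined the $k$-th capillary area measure
of $\widehat\Sigma$ as $\ell\,\sigma_k(W[h])\,d\mathcal H^n$, and asked when it
equals a given measure $\ell f\,d\mathcal H^n$. This amounts to finding a
solution with $W[h]>0$ of
\begin{equation}\label{eq}
\begin{aligned}
\sigma_k(W[h])&=f &&\text{in }\Ct,\\
\n_\mu h&=\cot\theta\,h &&\text{on }\p\Ct .
\end{aligned}
\end{equation}
A necessary condition is
\begin{equation}\label{orth}
\int_{\Ct}x_\alpha f\,d\mathcal H^n=0,\qquad 1\le\alpha\le n.
\end{equation}

\begin{defn}[\cite{MWW}]
A function $g\in C^2(\Ct)$ is convex if $W[g]\ge0$, and strictly convex if
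$W[g]>0$. The set $\mathcal L_{-1/k}\subset C^2(\Ct)$ consists of the positive
functions $f$ for which \eqref{orth} holds and $f^{-1/k}$ is convex. We call $f$
connected to $1$ in $\mathcal L_{-1/k}$ if this subset of $C^2(\Ct)$ contains a
continuous path $(f_t)_{0\le t\le1}$ with $f_0=1$, $f_1=f$, and
$\n_\mu f_t\ge0$ on $\p\Ct$ for all $t$.
\end{defn}

\subsection{Main result}
Our aim is a simple proof of \cite[Theorem 1.1]{MWW}.

\begin{thm}[Mei-Wang-Weng]\label{main}
Assume that $0<\theta\le\frac\pi2$, that $1\le k\le n-1$, and that
$f\in C^2(\Ct)$ is connected to $1$ in $\mathcal L_{-1/k}$. Then
$\ell f\,d\mathcal H^n$ is the $k$-th capillary area measure of $\widehat\Sigma$
for some strictly convex capillary hypersurface $\Sigma$, which is of class
$C^{3,\gamma}$ for every $\gamma\in(0,1)$. Any two solutions differ by a
horizontal translation.
\end{thm}

The proof in \cite{MWW} has a $C^0$ estimate based on the capillary
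Alexandrov-Fenchel inequalities, a $C^1$ estimate, and a two-step $C^2$ estimate
in the manner of Lions-Trudinger-Urbas \cite{LTU}. Convexity comes from the
deformation lemma of Guan-Ma. The closest other work is that of Hu-Ivaki-Scheuer
\cite{HIS}, who treat smooth $f$ and $\theta<\frac\pi2$ under different boundary
assumptions. Their a priori estimates are shorter. For convexity they combine the
viscosity inequality of \cite{BIS2} for the least radius with a strong maximum
principle, a boundary point argument, and a study of a Steiner-type point.

We also use the method of continuity, but the two bounds on $W=W[h]$ come from
the maximum points of
\[
\tr W+A(Z+x_{n+1})\qquad\text{and}\qquad \log\tr W^{-1}+e^{A(1+\la x,p\ra)}.
\]
Here $Z$ is the height function of $\Sigma$, $A$ is a large constant, and $p$ is
a suitable unit vector. The first function has no boundary maximum, so no
boundary $C^2$ estimate is required. The second bounds the mean curvature
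$\tr W^{-1}$. Hence degenerate solutions never occur, and neither ranks nor
nonsmooth eigenvalues have to be discussed. Both arguments include
$\theta=\frac\pi2$. For this angle \cite{MWW} appeals to reflection, but the
reflected $f$ is only Lipschitz where $\n_\mu f>0$.

The new points are the term $A(Z+x_{n+1})$ and the mean curvature estimate of
Section \ref{sec4}. Several other ingredients are known, and we include their
proofs. The boundary identity \eqref{bdry} and the symmetry \eqref{green} appear
in \cite{MWWX,HIS,MWW}. The integral argument for the height comes from
\cite{HIS}, the use of $\tr W$ from \cite{GM,HIS}, and $Z$ is a version of the
boundary function of \cite{LTU}. The left inequality in \eqref{conc} is the one
behind Gerhardt's class $(K)$ \cite{Ger}, and the exponential weight is Hopf's
barrier. The uniqueness arguments are variants of those in \cite{Chern,CY,GMTZ}.
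Direct lower bounds for the radii are known along flows when the data satisfy a
\emph{strict} convexity condition \cite{BIS1,MWZ}. A different quantitative form
of the constant rank theorem is due to Sz\'ekelyhidi-Weinkove \cite{SW}.

\medskip
\textbf{Plan of the article.}
Section \ref{sec2} collects the algebraic, geometric and analytic facts we need.
The radii are bounded from above in Section \ref{sec3} and from below in Section
\ref{sec4}. Theorem \ref{main} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $0<\theta\le\frac\pi2$, $1\le k\le n-1$ and $0<\gamma<1$.

\subsection{Elementary symmetric functions}
On positive definite matrices $W$ let $G=\log\sigma_k$. Write
$G^{ij}=\p G/\p W_{ij}$ and $T=\sum_iG^{ii}$, and let $G''$ be the second
differential of $G$. If $W=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and
$(\lambda|i)$ denotes $\lambda$ with $\lambda_i$ omitted, then
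\[
G^{ij}=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k}\,\delta_{ij},\qquad
\sum_iG^{ii}\lambda_i=k,\qquad T=(n-k+1)\frac{\sigma_{k-1}}{\sigma_k}.
\]

\begin{lem}\label{alg}
Let $W=\operatorname{diag}(\lambda_1,\dots,\lambda_n)>0$. Then
\begin{equation}\label{first}
T\ge\sigma_k^{-1/k},\qquad
(1+\lambda_i)G^{ii}\ge\min\{1,\sigma_k^{-1}\},\qquad
(G^{ii}-G^{jj})(\lambda_i-\lambda_j)\le0.
\end{equation}
For every symmetric matrix $B$,
\begin{equation}\label{conc}
-\sum_{i,j}G^{ii}\lambda_j^{-1}B_{ij}^2\le G''(B,B)\le0,
\end{equation}
and $G''(B,B)<0$ if $k\ge2$ and $B\ne0$.
\end{lem}

\begin{proof}
Maclaurin's inequality implies $\sigma_k^{k-1}\le\sigma_{k-1}^k$, which gives
the bound on $T$. Let $s=\sigma_{k-1}(\lambda|i)$. If $s\ge1$, the second
inequality in \eqref{first} is clear. If $s<1$, then $k\ge2$ and
$\sigma_k(\lambda|i)\le s^{k/(k-1)}\le s$, so
$\sigma_k=\lambda_is+\sigma_k(\lambda|i)\le(1+\lambda_i)s$. The third inequality
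holds because $\sigma_{k-1}$ is nondecreasing in each variable.

Let $S=W^{-1/2}BW^{-1/2}$ and $W(t)=W^{1/2}e^{tS}W^{1/2}$, so that $W'(0)=B$ and
$W''(0)=BW^{-1}B$. Expand $\sigma_k(W(t))=\sigma_k(We^{tS})$ into principal
minors in an orthonormal eigenbasis of $S$. The result is a sum of exponentials
in $t$ with positive coefficients, so its logarithm is convex. Thus
$G''(B,B)+\sum_{i,j} G^{ij}(BW^{-1}B)_{ij}\ge0$, which is the left half of
\eqref{conc}.

By G\aa rding's theory \cite{Gar},
$\sigma_k(W+tB)=\sigma_k(W)\prod_{m=1}^k(1+tr_m)$ with real $r_m$, and the
component of $\{\sigma_k>0\}$ containing $W$ is
$\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. Hence $G''(B,B)=-\sum r_m^2\le0$. If
equality holds, the whole line $W+tB$ lies in $\Gamma_k$. For $k\ge2$ this gives
$|W+tB|<\tr(W+tB)$ for all $t\in\R$, so $\tr B=0$ and then $B=0$.
\end{proof}

\subsection{Strictly convex capillary hypersurfaces}
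For $h\in C^2(\Ct)$ we write
\[
W=W[h],\qquad X=\n h+hx,\qquad Z=\la X,E\ra,\qquad y=x_{n+1}.
\]
If $h$ is the support function of $\Sigma$, then $X=\nu^{-1}$. In general
$dX=W$, and therefore
\begin{equation}\label{dZ}
\n Z=W\n y,\qquad \n^2y=-yI .
\end{equation}
Further lower indices denote covariant derivatives in an orthonormal frame
$\{e_i\}$. For sufficiently regular $h$, the Ricci identities on the sphere show
that $W_{ijl}$ is totally symmetric and that
\begin{equation}\label{comm}
W_{aaii}=W_{iiaa}+W_{aa}-W_{ii}.
\end{equation}

We call $h$ \emph{capillary} if $\n_\mu h=\cot\theta\,h$ on $\p\Ct$. On $\p\Ct$
we have $\n y=-\sin\theta\,\mu$ and $Z=\cos\theta\,h-\sin\theta\,\n_\mu h$, so
this means exactly that $Z=0$ there. The functions $\ell$ and $x_1,\dots,x_n$ are
capillary, with $\ell>0$, $W[\ell]=I$ and $W[x_\alpha]=0$. We call $h$
\emph{normalized} if $\n h(E)=0$. This is achieved by adding a unique linear
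combination of $x_1,\dots,x_n$, that is, by a horizontal translation.

\begin{lem}\label{lem-bdry}
If $h\in C^3(\Ct)$ is capillary, then $\mu$ is an eigenvector of $W$ on $\p\Ct$.
In a frame with $e_n=\mu$ and $W_{ij}=\lambda_i\delta_{ij}$ at a boundary point,
\begin{equation}\label{bdry}
W_{\alpha\alpha n}=\cot\theta\,(\lambda_n-\lambda_\alpha),\qquad\alpha<n.
\end{equation}
\end{lem}

\begin{proof}
Since $Z=0$ on $\p\Ct$, \eqref{dZ} gives $W(e_\alpha,\mu)=0$ for every field
$e_\alpha$ tangent to $\p\Ct$. Differentiating along $e_\alpha$ and using
$\n_{e_\alpha}\mu=\cot\theta\,e_\alpha$, we get
$W_{\alpha n\alpha}-\cot\theta\,\lambda_n+\cot\theta\,\lambda_\alpha=0$.
\end{proof}

\begin{lem}\label{geom}
Let $h\in C^2(\Ct)$ be capillary and strictly convex. Then $h$ is the support
function of the strictly convex capillary hypersurface $X(\Ct)$, and
$0\le Z\le h(E)$. If $h$ is normalized, then $h\ge h(E)y$ and $h>0$.
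\end{lem}

\begin{proof}
Away from $E$ we have $\la\n Z,\n y\ra=W(\n y,\n y)>0$. So $Z$ increases
strictly along each meridian, from $0$ on $\p\Ct$ to $Z(E)=h(E)$. Two distinct
points $x,x'$ are joined in $\Ct$ by a unit speed geodesic $c$ of length
$r\le\pi$. The function $w=h-\la X(x),\cdot\ra$ vanishes to first order at $x$
and satisfies $w''+w=W(\dot c,\dot c)$ along $c$. Hence
\begin{equation}\label{supp}
h(x')-\la X(x),x'\ra=\int_0^r\sin(r-s)\,W(\dot c,\dot c)\,ds>0 .
\end{equation}
If $h$ is normalized, then $X(E)=h(E)E$, and \eqref{supp} with $x=E$ gives the
last assertion.

Since $dX=W>0$ and $h(x')=\la X(x'),x'\ra$, \eqref{supp} also shows that $X$ is
an embedding, with outward normal $x$, into the boundary of the convex body
\[
K=\{Y\in\overline{\R^{n+1}_+} : \la Y,\cdot\ra\le h\text{ on }\Ct\}.
\]
If $Y\in\p K$ and $Y_{n+1}>0$, then $h-\la Y,\cdot\ra$ attains the minimum value
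$0$ at some $x$. This point is interior, since otherwise the $\mu$-derivative at
$x$ would be $Y_{n+1}/\sin\theta>0$. So $Y=X(x)$. Thus $X(\Ct)$ and
$\p\R^{n+1}_+$ enclose $K$.
\end{proof}

\begin{lem}\label{lem-green}
Let $h,v,w\in C^2(\Ct)$ be capillary, let $1\le m\le n$, and put
$\sigma_m^{ij}=\p\sigma_m/\p W_{ij}$. Then, summing over $i$ and $j$,
\begin{equation}\label{green}
\int_{\Ct}w\,\sigma_m^{ij}(W[h])\,W[v]_{ij}
=\int_{\Ct}v\,\sigma_m^{ij}(W[h])\,W[w]_{ij}.
\end{equation}
\end{lem}

\begin{proof}
Let $h\in C^3$. The Newton tensor $\sigma_m^{ij}(W)$ is divergence free because
$W_{ijl}$ is symmetric, and it has $\mu$ as an eigenvector by Lemma
\ref{lem-bdry}. So the two sides differ by
$\int_{\p\Ct}\sigma_m^{nn}(w\n_\mu v-v\n_\mu w)=0$. A capillary $h\in C^2$ is a
$C^2$ limit of smooth capillary functions: $h/\ell$ has zero normal derivative,
so it can be extended evenly across $\p\Ct$ along meridians and mollified
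symmetrically.
\end{proof}

Let $L_hv=\sum_{i,j}\sigma_k^{ij}(W[h])W[v]_{ij}$ be the linearization of
$h\mapsto\sigma_k(W[h])$. Since $L_hh=k\sigma_k(W[h])$ and $L_hx_\alpha=0$,
\eqref{green} shows that $\sigma_k(W[h])$ satisfies \eqref{orth} for every
capillary $h$.

\subsection{Standard elliptic theory}
We quote three general facts. In the first two, $0<f\in C^2(\Ct)$ and
$h\in C^{3,\gamma}(\Ct)$ is a strictly convex solution of \eqref{eq}.

\begin{enumerate}
\item[(E1)] If $\|h\|_{C^2}+\|\log f\|_{C^2}\le\Lambda$ and $W\ge\Lambda^{-1}I$,
then $\|h\|_{C^{3,\gamma}}\le C(n,k,\theta,\gamma,\Lambda)$. This is the global
$C^{2,\alpha}$ estimate for concave uniformly elliptic equations with an oblique
boundary condition \cite[Theorem 1.1]{LT}, followed by Schauder estimates.

\item[(E2)] In the interior, $h\in W^{4,q}_{\rm loc}$ for all $q<\infty$, by
\cite[Theorem 9.19]{GT} applied to the first derivatives of $h$. Bony's maximum
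principle \cite{Bony} states the following. If $P\in W^{2,q}_{\rm loc}$, $q>n$,
has an interior maximum at $x_0$, and $\sum G^{ij}P_{ij}\ge R$ almost everywhere
with $R$ continuous, then $R(x_0)\le0$.

\item[(E3)] A linear uniformly elliptic second order operator with
$C^{1,\gamma}$ coefficients is Fredholm of index zero from the capillary
functions in $C^{3,\gamma}(\Ct)$ to $C^{1,\gamma}(\Ct)$, see
\cite[Section 6.7]{GT}.
\end{enumerate}

Formulas with four derivatives of $h$ are meant almost everywhere. For smooth
$f$, the second derivative test replaces (E2).

\section{A priori estimates}\label{sec3}

In this section and the next, $0<f\in C^2(\Ct)$, $\psi=\log f$, and
$h\in C^{3,\gamma}(\Ct)$ is a normalized strictly convex solution of \eqref{eq}.
The letters $c,C$ denote positive constants that depend only on $n,k,\theta$ and
an upper bound for $\|\psi\|_{C^2}$.

\begin{thm}\label{upper}
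We have $\|h\|_{C^2}\le C$ and $cI\le(G^{ij})\le CI$.
\end{thm}

At any given point we use a frame with $W_{ij}=\lambda_i\delta_{ij}$, and with
$e_n=\mu$ if the point is on the boundary. Put
$\mathcal Dv=\sum_{i,j}G^{ij}v_{ij}$ and $\n_aW=(W_{ija})_{i,j}$. Differentiating
$G(W)=\psi$ twice and using \eqref{comm}, we obtain
\begin{gather}
\sum_iG^{ii}W_{iia}=\psi_a,\label{d1}\\
\sum_iG^{ii}W_{aaii}=\psi_{aa}-G''(\n_aW,\n_aW)+\lambda_aT-k.\label{d2}
\end{gather}
On $\p\Ct$, \eqref{d1} and \eqref{bdry} give
\begin{equation}\label{nnn}
G^{nn}W_{nnn}
=\psi_n-\cot\theta\sum_{\alpha<n}G^{\alpha\alpha}(\lambda_n-\lambda_\alpha)
=\psi_n+\cot\theta\,(k-\lambda_nT).
\end{equation}

\subsection{Height estimate}

\begin{lem}\label{height}
We have $0\le Z\le h(E)\le C$.
\end{lem}

\begin{proof}
By \eqref{first}, $L_h\ell=fT\ge c$. Lemmas \ref{geom} and \ref{lem-green} give
\[
c\,h(E)\int_{\Ct}y\le\int_{\Ct}hL_h\ell=\int_{\Ct}\ell L_hh=k\int_{\Ct}\ell f.
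\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$C^2$}{C2} estimate}

\begin{lem}\label{trace}
We have $\tr W\le C$.
\end{lem}

\begin{proof}
Let $P=\tr W+A(Z+y)$. On $\p\Ct$, by \eqref{bdry}, \eqref{nnn} and
\eqref{first},
\[
\n_\mu\tr W=\frac{1}{G^{nn}}\Big(\psi_n+\cot\theta\sum_{\alpha<n}
(G^{nn}-G^{\alpha\alpha})(\lambda_n-\lambda_\alpha)\Big)
\le\frac{\psi_n}{G^{nn}}\le C_0(1+\lambda_n),
\]
where $C_0=\max_{\Ct}(1+f)|\n\psi|$. By \eqref{dZ},
$\n_\mu(Z+y)=-(1+\lambda_n)\sin\theta$. Take $A=(C_0+1)/\sin\theta$. Then
$\n_\mu P<0$ on $\p\Ct$, so $P$ attains its maximum at an interior point $x_0$.

By \eqref{dZ} and \eqref{d1}, $\mathcal DZ=\la\n\psi,\n y\ra-ky$ and
$\mathcal Dy=-yT$. Summing \eqref{d2} over $a$ and using $G''\le0$, we find
\[
\mathcal DP\ge T(\tr W-A)-C .
\]
Since $T\ge c$, (E2) gives $\tr W(x_0)\le C$. By Lemma \ref{height},
$\tr W\le P\le P(x_0)\le C$ on $\Ct$.
\end{proof}

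\begin{proof}[\textbf{Proof of Theorem \ref{upper}}]
We have $|X(E)|=h(E)\le C$ and $|dX|=|W|\le C$. Hence
$h^2+|\n h|^2=|X|^2\le C$, and $|\n^2h|\le C$. The upper bound for $G^{ii}$ is
now clear, and the lower bound follows from \eqref{first}.
\end{proof}

\section{Convexity}\label{sec4}

Let $\kappa_a=1/\lambda_a$ be the principal curvatures, and set
\[
H=\tr W^{-1}=\sum_a\kappa_a,\qquad u=\log H,\qquad g=f^{-1/k}.
\]
The bound for $H$ rests on the following two inequalities.

\begin{lem}\label{key}
In $\Ct$,
\begin{equation}\label{key1}
\mathcal Du\ge\frac{k}{gH}\tr\big(W^{-2}W[g]\big)
-T\big(1+2|\n\psi||\n u|\big).
\end{equation}
If $\n_\mu f\ge0$ on $\p\Ct$, then
\begin{equation}\label{key2}
\n_\mu u\le\cot\theta\,\big(C-cH^{1/3}\big)\qquad\text{on }\p\Ct.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the inverse matrix gives
\begin{equation}\label{dH}
H_i=-\sum_a\kappa_a^2W_{aai},\qquad
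H_{ii}=-\sum_a\kappa_a^2W_{aaii}+2\sum_{a,b}\kappa_a^2\kappa_bW_{abi}^2 .
\end{equation}
Put $Q_a=\sum_{i,b}G^{ii}\kappa_bW_{abi}^2$ and $N=\sum_iG^{ii}u_i^2$. By
\eqref{conc} and the symmetry of $W_{abi}$, we have
$-G''(\n_aW,\n_aW)\le Q_a$. So \eqref{d2} and \eqref{dH} yield
\begin{equation}\label{step1}
H\,\mathcal Du=\mathcal DH-HN\ge\sum_a\kappa_a^2(Q_a-\psi_{aa}+k)-HT-HN .
\end{equation}
To absorb $HN$ we complete a square. For each fixed $a$,
\begin{align*}
Q_a+2\sum_iG^{ii}u_iW_{aai}+\lambda_aN
&=\sum_{i,b}G^{ii}\kappa_b\,(W_{abi}+\delta_{ab}\lambda_au_i)^2\\
&\ge\sum_iG^{ii}\kappa_i\,(W_{iia}+\delta_{ai}\lambda_au_a)^2\\
&\ge\frac1k\,(\psi_a+G^{aa}\lambda_au_a)^2 .
\end{align*}
Here we kept the terms with $b=i$, and then used the Cauchy-Schwarz inequality
with \eqref{d1} and $\sum_iG^{ii}\lambda_i=k$. Multiply by $\kappa_a^2$ and sum
over $a$. Since $\sum_a\kappa_a^2W_{aai}=-Hu_i$ and $\kappa_aG^{aa}\le HT$,
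\begin{align*}
\sum_a\kappa_a^2Q_a-HN
&\ge\frac1k\sum_a\kappa_a^2\psi_a^2+\frac2k\sum_a\kappa_aG^{aa}\psi_au_a\\
&\ge\frac1k\sum_a\kappa_a^2\psi_a^2-2HT|\n\psi||\n u| .
\end{align*}
Insert this into \eqref{step1}. As
$\frac1k\psi_a^2-\psi_{aa}+k=\frac kgW[g]_{aa}$, we obtain \eqref{key1}.

On $\p\Ct$ we use \eqref{dH}, \eqref{bdry}, \eqref{nnn}, $\psi_n\ge0$ and
Theorem \ref{upper}:
\begin{align*}
-\n_\mu H
&\ge\cot\theta\Big(\lambda_n\sum_a\kappa_a^2-H
+\frac{k\kappa_n^2-T\kappa_n}{G^{nn}}\Big)\\
&\ge\cot\theta\Big(\frac{H^2}{n\kappa_n}+c\kappa_n^2-CH\Big).
\end{align*}
One of the numbers $H^2/\kappa_n$ and $\kappa_n^2$ is at least $H^{4/3}$. This
proves \eqref{key2}.
\end{proof}

\begin{thm}\label{lower}
Let $\mathcal F\subset C^2(\Ct)$ be a compact set of positive functions $f$ such
that $f^{-1/k}$ is convex and $\n_\mu f\ge0$ on $\p\Ct$. There is a constant
$M=M(n,k,\theta,\mathcal F)$ such that $H\le M$, and hence $W\ge M^{-1}I$, for
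every strictly convex solution $h\in C^{3,\gamma}(\Ct)$ of \eqref{eq} with
$f\in\mathcal F$.
\end{thm}

\begin{proof}
We first choose $p\in\Sn$ and $\delta>0$, with $p_{n+1}>0$ if
$\theta=\frac\pi2$, such that
\begin{equation}\label{U}
W[g]\ge\delta I\quad\text{on}\quad U=\{x\in\Ct:\la x,p\ra>1-\delta\}.
\end{equation}
If $\theta<\frac\pi2$, take $p=-E$ and $\delta=1$, so that $U$ is empty. If
$\theta=\frac\pi2$, let $\varepsilon=\min g/g(E)$, and let $p$ be a point where
$g/(y+\varepsilon)$ attains its minimum $m>0$. This quotient is less than $g(E)$
at $E$ and at least $g(E)$ on $\p\Ct$, so $p$ is interior. Thus
$W[g]\ge mW[y+\varepsilon]=m\varepsilon I$ at $p$, and \eqref{U} holds for small
$\delta$.

After $\delta$ is halved, \eqref{U} persists for all data $C^2$-close to $f$. By
compactness, it therefore suffices to bound $H$ in terms of $\delta$ and the
constants $c,C$.

Let $\tau=\la x,p\ra$, so that $\n^2\tau=-\tau I$ and $|\n\tau|^2=1-\tau^2$. By
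Theorem \ref{upper}, $(G^{ij})\ge cTI$. With this $c$, fix $A\ge4$ such that
$cA-2\max|\n\psi|^2\ge1/\delta$. Let $x_0$ be a maximum point of
\[
u+\varphi,\qquad\varphi=e^{A(1+\tau)}.
\]
Since $1\le\varphi\le e^{2A}$, it is enough to bound $H(x_0)$.

\smallskip
\textbf{Case 1.} $x_0\in\p\Ct$. By \eqref{key2},
\[
0\le\cot\theta\,\big(C-cH^{1/3}\big)+\n_\mu\varphi\qquad\text{at }x_0.
\]
If $\theta<\frac\pi2$, this bounds $H(x_0)$. If $\theta=\frac\pi2$, then
$\mu=-E$ and the right side equals $-A\varphi\,p_{n+1}<0$, so this case does not
occur.

\smallskip
\textbf{Case 2.} $x_0\notin\p\Ct$. At $x_0$ we have $\n u=-A\varphi\n\tau$, and
so
\[
2|\n\psi||\n u|\le A\varphi\Big(\frac12+2|\n\psi|^2(1-\tau^2)\Big).
\]
Moreover $\mathcal D\varphi\ge A\varphi T\big(cA(1-\tau^2)-\tau\big)$. By
\eqref{key1}, (E2) and the choice of $A$, at $x_0$ we obtain
\begin{equation}\label{final}
0\ge\frac{k}{gH}\tr\big(W^{-2}W[g]\big)
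+T\Big[A\varphi\Big(\frac{1-\tau^2}{\delta}-\tau-\frac12\Big)-1\Big].
\end{equation}
The first term is nonnegative because $g$ is convex. If $\tau\le1-\delta$, then
$(1-\tau^2)/\delta\ge1+\tau$ and the square bracket is at least $A/2-1>0$, which
is impossible. So $x_0\in U$. By \eqref{U}, the first term in \eqref{final} is at
least $k\delta H/(ng)$, while the second is at least $-T(2Ae^{2A}+1)$. This
bounds $H(x_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Let $\mathcal X$ be the space of normalized capillary functions in
$C^{3,\gamma}(\Ct)$, and let $\mathcal Y$ be the space of functions in
$C^{1,\gamma}(\Ct)$ that satisfy \eqref{orth}. As noted after Lemma
\ref{lem-green}, the smooth map $h\mapsto\sigma_k(W[h])$ sends $\mathcal X$ into
$\mathcal Y$. For the given path $(f_t)$, put
\[
\mathcal S=\{t\in[0,1]:\ \sigma_k(W[h])=f_t
\text{ for some strictly convex }h\in\mathcal X\}.
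\]
The function $\binom nk^{-1/k}\ell$ shows that $0\in\mathcal S$.

\begin{prop}\label{open}
$\mathcal S$ is a relatively open subset of $[0,1]$.
\end{prop}

For the proof we determine the kernel of $L_h$.

\begin{lem}\label{kernel}
Let $h,v\in C^2(\Ct)$ be capillary, with $h$ strictly convex and normalized. If
$L_hv=0$, then $v\in\operatorname{span}\{x_1,\dots,x_n\}$.
\end{lem}

\begin{proof}
It suffices to show that $V=W[v]$ vanishes. Indeed, $\n v+vx$ is then a constant
vector, and it is horizontal because $v$ is capillary.

If $k=1$, then $\tr V=0$ and $\sigma_2^{ij}(V)=-V_{ij}$. Applying \eqref{green}
with $m=2$ to the triple $(v,v,\ell)$ gives $\int\ell|V|^2=\int v\tr V=0$. So
$V=0$.

If $k\ge2$, differentiate the identity $\int hL_{h+sv}v=\int vL_{h+sv}h$ at
$s=0$. Writing $\sigma_k''$ for the second differential of $\sigma_k$ at $W$, we
get by homogeneity
\[
\int_{\Ct}h\,\sigma_k''(V,V)=\int_{\Ct}v\,\sigma_k''(V,W)
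=(k-1)\int_{\Ct}vL_hv=0 .
\]
Since $L_hv=0$, we have $\sigma_k''(V,V)=\sigma_k(W)\,G''(V,V)$. By Lemma
\ref{alg}, this is negative wherever $V\ne0$. As $h>0$ by Lemma \ref{geom}, it
follows that $V=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{open}}]
Let $h\in\mathcal X$ be strictly convex. The capillary functions in
$C^{3,\gamma}(\Ct)$ form the space
$\mathcal X\oplus\operatorname{span}\{x_1,\dots,x_n\}$, and the second summand is
the kernel of $L_h$ by Lemma \ref{kernel}. By (E3), $L_h\mathcal X$ has
codimension $n$ in $C^{1,\gamma}(\Ct)$. It lies in $\mathcal Y$, which has the
same codimension. Thus $L_h:\mathcal X\to\mathcal Y$ is an isomorphism, and the
inverse function theorem applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Apply Theorem \ref{upper}, Theorem \ref{lower} with
$\mathcal F=\{f_t:0\le t\le1\}$, and (E1). The solutions with $t\in\mathcal S$
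satisfy $W\ge M^{-1}I$ and are uniformly bounded in $C^{3,\gamma}(\Ct)$. By the
Arzel\`a-Ascoli theorem $\mathcal S$ is closed, so $\mathcal S=[0,1]$ by
Proposition \ref{open}. Lemma \ref{geom} turns the solution for $t=1$ into the
required hypersurface $\Sigma=X(\Ct)$. Both $X$ and the Gauss map $X^{-1}$ are
$C^{2,\gamma}$, so $\Sigma$ is $C^{3,\gamma}$.

For uniqueness, let $h,\tilde h\in C^2(\Ct)$ be the normalized support functions
of two solutions, and put $v=\tilde h-h$. After interchanging them if necessary,
we may assume that $\int vf\le0$. Since $G$ is concave and
$G(W[\tilde h])=G(W[h])$, we have $L_hv\ge0$. On the other hand, by
\eqref{green},
\[
\int_{\Ct}hL_hv=\int_{\Ct}vL_hh=k\int_{\Ct}vf\le0 .
\]
As $h>0$, this forces $L_hv=0$. Lemma \ref{kernel} and $\n v(E)=0$ give $v=0$.
In particular, the solution does not depend on $\gamma$.
\end{proof}

\end{document}
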